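\documentclass[amsmath,amssymb,twocolumn,nobibnotes,aps,prb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Percolation of local integrals of motion in Hilbert space:
a sharp avalanche criterion and exact critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix of a local integral of motion (LIOM) defines a graph on Hilbert space once the entries below a threshold are discarded.
Adami, Amini and Soltani found, for chains of up to 16 spins, that this graph percolates near the many-body localization transition.
Here we determine analytically when it percolates.
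We first consider an arbitrary chain of $L$ spins, interacting or not, and any LIOM with Hilbert--Schmidt decay length $\xi$.
We prove that a threshold $e^{-\kappa L}$ leaves no giant cluster if $1/\xi>\ln2+2\kappa$, and that this condition is sharp.
At fixed threshold it has the form of the avalanche criterion.
We then solve the problem for the random-field XX chain and obtain the critical point, the cluster dimension, and a closed-form scaling function with exponent $\nu=2$.
When the threshold equals the root-mean-square matrix element, the band-center LIOMs have a transition at $2.45<W_c<2.72$, although the chain is localized at every disorder strength.
Finally, for power-law thresholds we locate the weak-disorder crossover at $W\sim(\ln L/L)^{1/2}$, which excludes the fitted value $\nu=2.5$ as an asymptotic exponent for these LIOMs.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec.I}

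A strongly disordered quantum chain can fail to thermalize even when its particles interact~\cite{Gornyi,BAA}.
This many-body localized (MBL) phase is described by a complete set of local integrals of motion (LIOMs), which are dressed versions of the physical spins~\cite{Serbyn,Huse,Ros}.
Following Imbrie~\cite{Imbrie}, their existence has recently been proved for several models under an assumption on level spacings~\cite{DHH,Borgnia}, and without that assumption for a chain with weak links~\cite{Borgnia}.
The phase is expected to end when the decay length of the LIOMs exceeds $1/\ln2$, because a thermal inclusion can then grow in both directions as an avalanche~\cite{DRH,Thiery,Crowley}.

A complementary approach looks for a percolation transition in Hilbert space.
Roy, Logan and Chalker built a graph from the resonant matrix elements of the Hamiltonian and solved it for an Ising chain, where they found $\nu=2$~\cite{RLC}.
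Related graphs were studied in Refs.~\cite{RCL,Prelovsek}.
Adami, Amini and Soltani~\cite{AAS} replaced the Hamiltonian by a LIOM, which they constructed by matching eigenstates to product states (see also Refs.~\cite{Kulshreshtha,Wortis}).
For the XXZ chain with $L\le16$ they reported a percolation transition with $W_c=3.0$ and $\nu=2.0$.
Without interaction they fixed $W_c=0$ and fitted $\nu=2.5$.
They concluded that percolation of the LIOM graph coincides with the MBL transition.

To our knowledge, these fits are all that is known about the LIOM graph.
They leave open which property of a LIOM controls percolation, whether the transition survives as $L\to\infty$, and what its exponents are.

In this work we address these questions analytically.
We prove that a giant cluster requires the violation of an avalanche-type inequality, and that the inequality cannot be improved (Theorem~\ref{T1}).
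This holds for every Hamiltonian and every labeling of the eigenstates.
We then solve the non-interacting chain, where we obtain the transition point, the cluster dimension and the full scaling function (Theorems~\ref{T2} and~\ref{T3}).
The solution shows that a transition with $\nu=2$ at finite disorder can occur inside a localized phase.
We do not determine the decay length or the exponent of the interacting XXZ chain itself.

Section~\ref{Sec.II} defines the model and the graph.
Section~\ref{Sec.III} treats general LIOMs, then cluster sizes and finite-size scaling, and last the weak-disorder limit.
Section~\ref{Sec.IV} concludes.

\section{Model and approach}\label{Sec.II}

\subsection{Model Hamiltonian}

Our reference model is the open chain
\be\label{H}
H=\sum_{i=1}^{L-1}\Big(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^++\frac{\Delta}{2}\sigma_i^z\sigma_{i+1}^z\Big)+\sum_{i=1}^Lh_i\sigma_i^z,
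\ee
with $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$ and independent fields $h_i$ uniform on $[-W,W]$.
We take $L=2\ell$ and write product states as strings $n\in\{0,1\}^L$.
The sector of zero magnetization is $\Omega$, and its dimension is
\be
N_H=\binom{L}{\ell}\ge\frac{2^L}{\sqrt{2L}} .
\ee
A complete set of LIOMs has the form $\tau_i=U\sigma_i^zU^\dagger$, where $U$ diagonalizes $H$ and conserves the magnetization.
We study the central one, $\tau=\tau_j$ with $j=\ell$.

For $\Delta=0$ the chain is a free Fermi gas with orbitals
\be\label{And}
\psi(x-1)+\psi(x+1)+V_x\psi(x)=E\psi(x),
\ee
where $V_x=2h_x$ is uniform on $[-w,w]$ and $w=2W$.
Its LIOMs are the orbital occupations, $\tau=2n_\psi-1$, as in Eq.~(4) of Ref.~\cite{AAS}.
An off-diagonal element vanishes unless $n$ and $n'$ differ by an exchange of two sites $x,y$, and then
\be\label{free}
|\tau_{nn'}|=2|\psi(x)\psi(y)| .
\ee

\subsection{Approach}\label{Approach}

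The nodes of the graph are the states $n\in\Omega$.
Given a threshold $\theta\le1$, we use two rules, labeled $s=0$ and $s=1$.

(i) The \emph{sharp rule} ($s=0$) is that of Ref.~\cite{AAS}. It joins $n$ and $n'$ if $|\tau_{nn'}|>\theta$.

(ii) The \emph{smoothed rule} ($s=1$) joins them independently with probability $1-\exp(-|\tau_{nn'}|^2/\theta^2)$.
This is the sharp rule with a threshold that fluctuates from edge to edge.

We write
\be
\Lambda=\ln(1/\theta),\qquad \kappa=\lim_{L\to\infty}\Lambda/L<\infty .
\ee
Fixed and power-law thresholds have $\kappa=0$.
Since $\tau^2=1$, the root-mean-square element of any LIOM is $N_H^{-1/2}$, and this choice of $\theta$ has $2\kappa=\ln2$.
Let $S$ be the size of the cluster of a uniformly chosen node, and $S_1$ the size of the largest cluster.

We measure locality by the weight with which $\tau$ flips spin $x$,
\be\label{ax}
a_x=\frac1{N_H}\sum_{n_x\ne n'_x}|\tau_{nn'}|^2=\frac14\big\|[\tau,\sigma_x^z]\big\|_2^2,
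\ee
where $\|O\|_2^2=N_H^{-1}\mathrm{Tr}_\Omega\,O^\dagger O$.
We say that $\tau$ has decay length $\xi$ if
\be\label{decay}
a_x\le Ke^{-2|x-j|/\xi}
\ee
with $K$ independent of $L$.
This is weaker than quasi-locality in operator norm, because it allows strong resonances in rare configurations.

All our bounds from above come from one count.
For a set $A$ of sites, an \emph{$A$-block} consists of the nodes that share a given configuration outside $A$.
It has at most $2^{|A|}$ nodes.
Under either rule an edge is present with probability at most $|\tau_{nn'}|^2/\theta^2$.
The mean number of edges leaving the blocks, summed over blocks, is therefore at most $N_H\theta^{-2}\sum_{x\notin A}a_x$.
A cluster with more than $2^{|A|}$ nodes meets only blocks that have such an edge. Hence
\be\label{count}
\Prob\big(S>2^{|A|}\big)\le 2^{|A|}\,\theta^{-2}\sum_{x\notin A}a_x .
\ee
Moreover $\Ex S_1/N_H\le2^{|A|}/N_H+\Prob(S>2^{|A|})$.

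For $\Delta=0$ we must say which orbital belongs to site $j$.
We choose the orbital $\psi_\alpha$ with probability $\psi_\alpha(j)^2$.
These weights form a doubly stochastic matrix, so they are the marginals of a random one-to-one labeling of orbitals by sites.
The chosen orbital has a forward--backward representation of the type introduced in Refs.~\cite{KS,Ducatez}.
For a trial energy $E$, iterate
\be\label{ric}
z_i=E-V_i-1/z_{i-1},\qquad 1/z_0=0,
\ee
from the left end up to site $j-1$, so that $z_i=\psi(i+1)/\psi(i)$.
Do the same from the right end down to site $j+1$, and let $g_\mp$ be the reciprocals of the two final values.
The resulting $\psi$ is an eigenvector exactly when $V_j=E-g_--g_+$.
Since $\partial E_\alpha/\partial V_j=\psi_\alpha(j)^2$, changing variables from $V_j$ to $E$ absorbs the selection weight.
The joint law of $E$ and the other potentials is thus
\be\label{palm}
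\frac{\mathbf 1_{\mathcal M}}{2w}\,dE\prod_{x\ne j}\frac{dV_x}{2w},\qquad
\mathcal M=\{|E-g_--g_+|\le w\}.
\ee
The \emph{LIOM of energy $E$} is accordingly given by two independent chains~(\ref{ric}) conditioned on $\mathcal M$.

\section{Results}\label{Sec.III}

Below, $C$ and $c$ denote positive constants that do not depend on $L$.

\subsection{LIOM locality and the avalanche criterion}

We begin with a statement that makes no reference to a particular Hamiltonian.

\begin{theorem}\label{T1}
(a) Let $\tau$ obey Eq.~(\ref{decay}). Under either rule, for all integers $r\ge0$,
\be\label{tail}
\Prob\big(S>2^{2r+1}\big)\le 2\xi K\theta^{-2}e^{-2r(1/\xi-\ln2)} .
\ee
In particular, $\Ex S_1/N_H$ is exponentially small in $L$ if
\be\label{crit}
1/\xi>\ln2+2\kappa .
\ee
(b) Suppose $1/\xi<\ln2+2\kappa$ and $\theta\le1/5$.
There is a complete set of quasi-local, magnetization-conserving LIOMs whose central member has decay length $\xi$ and, under the sharp rule, $S_1/N_H\ge5/32-o(1)$.
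\end{theorem}

\begin{proof}
(a) Use Eq.~(\ref{count}) with $A=\{x:|x-j|\le r\}$ and $\sum_{x\notin A}a_x\le\xi Ke^{-2r/\xi}$.
Under condition~(\ref{crit}), take $r=\lfloor\rho L/2\rfloor$ with $2\kappa/(1/\xi-\ln2)<\rho<1$.
Then both $2^{2r+1}/N_H$ and the bound~(\ref{tail}) are exponentially small.

(b) Call the five sites $j-2,\dots,j+2$ the seed, and let $e_0,\dots,e_4$ be its one-particle states.
List the other sites by increasing distance from $j$, and write their configuration as a string $t$.
Pair the strings
\be\label{pairs}
1^{\mu}0^{\mu'}\,01\,t''\;\longleftrightarrow\;1^{\mu}0^{\mu'}\,10\,t''\qquad(\mu,\mu'\ge0),
\ee
and call $p=\mu+\mu'+2$ the level of the pair.
Repeatedly replacing the first $01$ by $10$ sorts any string.
The pairs therefore connect all strings with a given particle number.

Divide the pairs into four classes according to the parity of $p$ and to whether $\mu'=0$.
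A string beginning with $1^k0^{k'}1$, $k'\ge1$, lies in at most three pairs.
Their values of $(\mu',p)$ are $(0,k+1)$, $(k'-1,k+k'+1)$ and $(k',k+k'+2)$, so they belong to different classes.
A sorted string lies in at most one pair.
Hence the pairs in each class are disjoint.

For $d=1,\dots,4$, let $O_d$ rotate every pair of class $d$ by the angle $\beta$, where $\sin\beta=3\theta$.
Let $U'$ apply $O_d$ to $t$ when the seed is in state $e_d$, and act trivially otherwise.
Let $U''$ be a free-fermion rotation of the seed that takes site $j$ to the uniform orbital.
Put $U=U'U''$ and $\tau_i=U\sigma_i^zU^\dagger$.
These operators are a complete set of LIOMs for any Hamiltonian $\sum_i\epsilon_i\tau_i+\sum_iJ_i\tau_i\tau_{i+1}$, and
\be
|\langle e_d,t'|\tau|e_0,t\rangle|=\tfrac25\,|\langle t'|O_d|t\rangle| .
\ee
This is at least $8/25>\theta$ for $t'=t$, and equals $6\theta/5$ when $t,t'$ form a pair of class $d$.
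All nodes with one particle in the seed are thus connected, and their fraction of $\Omega$ tends to $5/32$.

It remains to check locality.
Since $\binom{m}{k}\le2^m/\sqrt{m+1}$, a given pattern on $p$ sites occurs in a fraction at most $\sqrt{2p}\,2^{-p}$ of $\Omega$.
Fewer than $2p$ patterns belong to pairs of level $p$.
For $r\ge2$, let $U_r$ retain only the pairs with $p\le2r-4$, so that it acts within distance $r$ of $j$. Then
\be\label{Ur}
\|U-U_r\|_2^2\le\beta^2\!\!\sum_{p>2r-4}\!\!(2p)^{3/2}2^{-p}\le C\theta^2r^{3/2}4^{-r}.
\ee
The operator $U_r\sigma_i^zU_r^\dagger$ equals $\sigma_i^z$ if $|i-j|>r$, and otherwise it acts within distance $2r$ of $i$.
So every $\tau_i$ is exponentially quasi-local in $\|\cdot\|_2$.
For $i=j$ we get $a_x\le C\theta^2r^{3/2}4^{-r}$ at $|x-j|=r+1$.
Finally $r\le L/2$, so $\theta^2\le Ce^{-4\kappa'r}$ for every $\kappa'<\kappa$.
This gives Eq.~(\ref{decay}) whenever $1/\xi<\ln2+2\kappa$.
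\end{proof}

At fixed $\theta$ the boundary is $\xi=1/\ln2$.
Below it, Eq.~(\ref{tail}) bounds the distribution of cluster sizes by a power law, uniformly in $L$.
The constant has the same origin as in the avalanche argument~\cite{DRH}.
A cluster that fills $2r$ sites has $4^r$ nodes from which to grow, and each attempt has weight $e^{-2r/\xi}$.

Quasi-locality in operator norm gives more.
Suppose that, for every $r$, $\tau$ is within norm distance $Ke^{-r/\xi}$ of an operator acting within distance $r$ of $j$, where $K\ge1$.
An element that flips a more distant spin is then at most $Ke^{-r/\xi}$, so under the sharp rule
\be\label{opnorm}
\log_2S_1\le2\xi\ln(K/\theta)+3 .
\ee
Borgnia \emph{et al.}~\cite{Borgnia} prove this form of quasi-locality with $\Prob(K>M)\le C_k/\ln^k(1+M)$ for every $k$.
They do so for the XXZ chain with random fields, random bonds and weak exchange, assuming limited level attraction.
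They also prove it unconditionally for a weak-link Ising chain, for which $\Omega$ is the whole product basis.
By Eq.~(\ref{opnorm}), these interacting chains have no giant cluster under the sharp rule when $2\kappa<1/\xi$.

\subsection{Percolation transition of the LIOM graph}

\subsubsection{Cluster size analysis}

We next show that the counting bound is matched by actual growth under the smoothed rule.
The blocks merge scale by scale, as in hierarchical percolation~\cite{Dawson,Koval}.
The additional difficulty here is particle conservation, which makes some blocks very small.

Number the sites $0,\dots,L-1$ in any order and define
\be\label{Q}
Q_m=2^m\theta^{-2}\min|\tau_{nn'}|^2,
\ee
where the minimum is over all $n\ne n'$ related by exchanging sites $0$ and $m+1$.

\begin{proposition}\label{P1}
Let $\tau$ be any LIOM, and suppose $Q_m\ge L^4$ for all $m<M$, where $M\le L-1$.
Under the smoothed rule, with probability at least $1-L(2/e)^L$, all but a fraction $3L^{-3/2}$ of the nodes lie in clusters of size at least $2^ML^{-3}$.
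For $M=L-1$ these nodes lie in a single cluster.
\end{proposition}

\begin{proof}
We define sets $T(m,k)$ of strings on sites $1,\dots,m$ with $k$ particles.
For $m=0$ the only nonempty set is $T(0,0)$, which contains the empty string. Put
\be
T(m+1,k)=T(m,k)\,0\;\cup\;T(m,k-1)\,1
\ee
if this set has at least $2^{m+1}L^{-3}$ elements, and discard it otherwise.
A set with two nonempty parents is never discarded.
By induction, the values of $k$ with $T(m,k)\ne\emptyset$ form an interval, and at most two nonempty sets are discarded at each step.
The fraction of all strings that is ever lost is therefore at most $2L^{-2}$.
This amounts to at most a fraction $3L^{-3/2}$ of $\Omega$.

In a $\{0,\dots,m\}$-block with $k$ particles on these sites, define the core
\be
\mathcal C(m,k)=0\,T(m,k)\;\cup\;1\,T(m,k-1).
\ee
We claim that each core lies in one cluster. This is trivial for $m=0$.
For the induction step, note that
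\be
\mathcal C(m+1,k)\subset\mathcal C(m,k)\,0\;\cup\;\mathcal C(m,k-1)\,1 .
\ee
If $T(m,k-1)$ is empty, the interval property makes one of the two cores on the right empty, and there is nothing to prove.
Otherwise each $t\in T(m,k-1)$ supplies a possible edge between them, from $1t0$ to $0t1$.
The probability that all these edges are absent is at most $\exp(-Q_mL^{-3})\le e^{-L}$.
There are at most $L2^L$ blocks in total, so a union bound proves the claim.

Every node whose string was not lost lies in a core of level $M$, which has at least $2^ML^{-3}$ elements.
For $M=L-1$ there is only one block.
\end{proof}

As an application, consider any LIOM with decay length $\xi$ whose elements exchanging $j$ and $x$ are at least $ce^{-|x-j|/\xi}$ in modulus.
Ordering the sites by distance gives $Q_m\ge c\,\theta^{-2}e^{m(\ln2-1/\xi)}$.
For $\theta\le L^{-3}$, its smoothed graph therefore has its transition exactly at $1/\xi=\ln2+2\kappa$.

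We now specialize to $\Delta=0$.
Put $\eta(x)=-\ln|\psi(x)|$, and number the sites so that the values of $\eta$ increase:
\be
y_0\le y_1\le\dots\le y_{L-1},\qquad 0\le y_0\le\tfrac12\ln L .
\ee
Under the sharp rule, let
\be\label{A}
A=\{x:\eta(x)<\Lambda+\ln2-y_0\}.
\ee
By Eq.~(\ref{free}), every edge is an exchange within $A$, and every exchange of site $0$ with another site of $A$ is an edge.
These transpositions generate all permutations of $A$.
The clusters are thus exactly the $A$-blocks, and
\be\label{exact}
S=\binom{|A|}{\sum_{x\in A}n_x},\qquad S_1=\binom{|A|}{\lfloor|A|/2\rfloor}.
\ee
Under the smoothed rule, Eq.~(\ref{free}) gives
\be\label{Qfree}
\tfrac12\ln Q_m=\Lambda+\tfrac12(m+2)\ln2-y_0-y_{m+1}
\ee
and $a_x\le4\psi(x)^2$.
Applying Eq.~(\ref{count}) to the first $m+1$ sites, and using $Le^{-2y_0}\ge1$, we find
\be\label{Qup}
\Prob\big(S>2^{m+1}\big)\le2L^2Q_m .
\ee
So the same numbers $Q_m$ control the clusters from both sides, up to powers of $L$.

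\subsubsection{Profile of the orbital}

We work in the parameter range
\be
\mathcal R=\{(E,w):w>2,\ |E|<w-1\}.
\ee
Let $\gamma=\gamma(E,w)$ be the Lyapunov exponent of Eq.~(\ref{And}), which is positive by Furstenberg's theorem~\cite{BL}.
Brownian fluctuations of localized orbitals are known~\cite{BL,Ducatez,RV}.
We need them with parameters that depend on $L$, so we include a proof.

\begin{lemma}\label{L1}
The function $\gamma$ is continuous on $\mathcal R$, and there is a continuous function $\sigma>0$ on $\mathcal R$ with the following properties.
Let $(E,w)$ converge in $\mathcal R$ as $L\to\infty$, and take the LIOM of energy $E$.

(a) For each $\varepsilon>0$ there is a random $K$, bounded in probability, such that for all $x$
\be
\big|\eta(x)-\gamma|x-j|\big|\le\varepsilon|x-j|+K .
\ee

(b) With $\eta(0):=\eta(1)$, the two processes
\be
\frac{\eta(j\pm\lfloor t\ell\rfloor)-\gamma t\ell}{\sigma\sqrt\ell},\qquad0\le t\le1,
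\ee
converge in law, in the uniform topology, to independent standard Brownian motions $B_\pm(t)$.
\end{lemma}

\begin{proof}
Let $\cP$ be the kernel of the chain~(\ref{ric}), and $f(z)=\ln|z|$.
All bounds below are locally uniform on $\mathcal R$.
Given the past, $z_i$ has density at most $1/2w$, and $|z_{i+1}|\le|E|+w+1/|z_i|$.
Hence $\cP^2|f|^q$ is bounded for every $q$.

From any state, the next state has $|z|\ge1$ with probability at least $1-1/w$.
The state after that then has density $1/2w$ on $[E-w+1,E+w-1]$.
This is Doeblin's condition.
The chain thus converges exponentially in total variation to a stationary law $\pi$, whose density is positive near $0$, and $\gamma=\pi(f)$.

Put $\hat f=\sum_{k\ge0}(\cP^kf-\gamma)$, so that $\hat f-f-\cP f$ is bounded. Then
\be\label{mart}
\sum_{i=k+1}^{k'}\!(f(z_i)-\gamma)=\sum_{i=k+1}^{k'}\!d_i+\cP\hat f(z_k)-\cP\hat f(z_{k'}),
\ee
where $d_i=\hat f(z_i)-\cP\hat f(z_{i-1})$ are martingale differences.
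Each individual term has bounded moments of every order.
The conditional variance of $d_i$ is $\Gamma(z_{i-1})$, with $\Gamma=\cP\hat f^2-(\cP\hat f)^2$.
Since $\cP^2\Gamma$ is bounded, its correlations decay exponentially, and its time average converges in mean square to $\sigma^2=\pi(\Gamma)$.
Lindeberg's condition follows from the moment bounds.
The invariance principle for martingale arrays~\cite{DR} then shows that the sums~(\ref{mart}), divided by $\sigma\sqrt\ell$, converge to Brownian motion.

If $\sigma=0$, then $\hat f$ is almost everywhere constant on $E-1/z+[-w,w]$ for almost every small $z$.
These intervals overlap and cover a half-line.
This contradicts $\hat f(z)=\ln|z|+O(1)$ for $|z|\ge1$, so $\sigma>0$.
The law of $E-V_i$ is continuous in total variation as a function of $(E,w)$, and by Doeblin's condition so is $\pi$.
With the moment bounds, this gives the continuity of $\gamma$.
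It also gives that of $\sigma^2$, which is the uniformly convergent sum of the stationary autocovariances of $f$.

The event $\mathcal M$ holds if $|g_\pm|\le1/2$, so its probability is at least $(1-2/w)^2$.
Conditioning on it therefore increases probabilities by a bounded factor at most.
Now $\eta(j\pm r)-\eta(j)$ is the sum of the last $r$ values of $f$ on one chain.
By Eq.~(\ref{mart}) and Burkholder's inequality, its deviation from $\gamma r$ has fourth moment at most $Cr^2$.
Since $\sum_rr^2/(\varepsilon r+K)^4\to0$ as $K\to\infty$, part (a) holds for $\eta(x)-\eta(j)$.
Normalization of $\psi$ then shows that $\eta(j)\ge0$ is bounded in probability, which proves (a).

For (b), delete the last $\lfloor L^{1/4}\rfloor$ steps of both chains.
This changes the sums by $o(\sqrt L)$ and makes them asymptotically independent of $\mathcal M$.
Reading the increments of a Brownian motion backwards gives a Brownian motion, and (b) follows.
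\end{proof}

To express the transition in terms of $W$, we need to know how $\gamma$ varies with the disorder.

\begin{lemma}\label{L2}
At $E=0$ and $w>2$,
\be\label{gbound}
0<\gamma-(\ln w-1)\le\frac{\pi^2}{4w^2},\qquad
\partial_w\gamma\ge\frac1w\Big(1-\frac{2\pi^2}{w^2}\Big).
\ee
For each $\gamma_c\ge\ln2$, the equation $\gamma=\gamma_c$ has exactly one solution with $W>1$, and $\partial_W\gamma>0$ there.
For $\gamma_c=\ln2$ it lies in $2.45<W<e$.
\end{lemma}

\begin{proof}
Averaging over one potential gives $\Ex\ln|V+y|=\ln w-1+\chi(y/w)$.
Here $\chi$ is even, $\chi(0)=0$, and $\chi'(t)=\frac12\ln|(1+t)/(1-t)|$.
Both $\chi$ and $\phi(t)=t\chi'(t)$ are positive for $t\ne0$, and
\be
\int_{\mathbb R}\frac{\chi(t)}{t^2}\,dt=\int_{\mathbb R}\frac{\phi(t)}{t^2}\,dt=\frac{\pi^2}{2}.
\ee
The density of $g=1/z$ at $y$ is at most $1/(2wy^2)$.
Since $\gamma=\ln w-1+\Ex\chi(g/w)$, the first bound follows.

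Next, $\gamma=\lim k^{-1}\Ex\ln|z_1\cdots z_k|$.
This product is a determinant, and as a function of one potential it is proportional to $V_x+g+g'$.
Here $g$ and $g'$ are the independent reciprocal ratios from the two sides of $x$.
Widen the distributions from $w$ to $w'$ one site at a time.
Each step adds
\be
\int_w^{w'}\Big[1-\Ex\,\phi\Big(\frac{g+g'}{\tilde w}\Big)\Big]\frac{d\tilde w}{\tilde w}
\ee
to the mean logarithm.
One of $|g|,|g'|$ is at least $|g+g'|/2$, so the density of $g+g'$ at $y$ is at most $4/(wy^2)$.
The expectation is therefore at most $2\pi^2/w^2$.

As $w'\to w$, Doeblin's condition shows that the laws of $g,g'$ approach the stationary one, uniformly for sites far from the ends.
The density bound supplies uniform integrability.
The same argument applies for $w'<w$.
Hence $\gamma$ is differentiable and obeys the second bound.

On $2\le w\le4.9$ the upper bound on $\gamma$ is largest at $w=4.9$, where it is below $0.6921<\ln2$.
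For $w\ge4.9$ the derivative is positive, and $\gamma>\ln2$ at $w=2e$.
Finally $\gamma\to\infty$ as $w\to\infty$.
\end{proof}

\subsubsection{Critical point and finite-size scaling}

We can now solve the non-interacting problem for both rules at once. Define
\be\label{gc}
\gamma_c=2\kappa+s\ln2 .
\ee

\begin{theorem}\label{T2}
Let $\Delta=0$ and take the LIOM of energy $E$. If $s=1$, assume $\theta\le L^{-3}$.

(a) Fix $(E,w)\in\mathcal R$. If $\gamma<\gamma_c$, then $S_1/N_H\to1$ in probability.
If $\gamma>\gamma_c$, then in probability $S_1/N_H\to0$ and
\be\label{D}
\frac{\ln S}{\ln N_H}\to D=\frac{2\kappa}{\gamma-s\ln2}.
\ee

(b) Let $(E,w)$ converge in $\mathcal R$ as $L\to\infty$, and suppose that
\be\label{ub}
\frac{\Lambda+s\ell\ln2-\gamma\ell}{\sigma\sqrt\ell}\to u\in\mathbb R,\qquad
\frac{\Lambda}{\sigma\sqrt\ell}\to b\in(0,\infty].
\ee
Then $S_1/N_H$ converges in law to a variable with values $0$ and $1$, whose mean is
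\be\label{F}
F(u,b)=\int_0^\infty\!\frac{dz}{\sqrt\pi}\,e^{-(z-u)^2}\big(1-e^{-4bz}\big)\,\mathrm{erf}\,z .
\ee
In particular $F(u,\infty)=\Phi(u)^2$, where $\Phi$ is the standard normal distribution function.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{L1}(a), $|y_m-\gamma m/2|\le\varepsilon m+K$, with $K$ bounded in probability.

For $s=0$, the set~(\ref{A}) is the whole chain if $\gamma<2\kappa$.
If $\gamma>2\kappa$, then $|A|/L\to2\kappa/\gamma$.
A typical node occupies half of $A$ up to $o(L)$ sites, so Eq.~(\ref{exact}) gives Eq.~(\ref{D}).

For $s=1$, Eq.~(\ref{Qfree}) becomes
\be
\tfrac12\ln Q_m=\Lambda-\tfrac12(\gamma-\ln2)m+O(\varepsilon m+K+1).
\ee
If $\gamma<\gamma_c$, then $Q_m\ge L^4$ for all $m$ with probability tending to one, and Proposition~\ref{P1} applies.
The assumption $\theta\le L^{-3}$ is used here when $\kappa=0$.
If $\gamma>\gamma_c$, then $Q_m$ is exponentially large for $m\le(D-\delta)L$ and exponentially small at $m=\lceil(D+\delta)L\rceil$, for any small $\delta>0$.
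Proposition~\ref{P1} and Eq.~(\ref{Qup}) give the claim.

(b) By Skorokhod's representation we may assume that the convergence in Lemma~\ref{L1}(b) is almost sure.
Let $N(y)$ be the number of sites with $\eta(x)\le y$, and put
\be
G(y)=\Lambda+\tfrac12s\ln2\;N(y)-y,\qquad0\le y\le y_{\max},
\ee
where $y_{\max}=y_{L-1}=\gamma\ell+\sigma\sqrt\ell\max_\pm B_\pm(1)+o(\sqrt L)$.
We first compute $\inf G$, and then show that its sign decides percolation.

Put $t=\min(1,y/\gamma\ell)$. By uniform continuity of $B_\pm$,
\be\label{N}
N(y)=\sum_\pm\min\Big\{\ell,\frac{y-\sigma\sqrt\ell B_\pm(t)}{\gamma}\Big\}+o(\sqrt L)
\ee
uniformly in $y$.
One side of the chain is exhausted at $y_*=\gamma\ell+\sigma\sqrt\ell\min_\pm B_\pm(1)$.
Equation~(\ref{ub}) implies $\gamma\ge s\ln2-o(1)$.
On $[y_*,y_{\max}]$, therefore, $G$ is linear up to $o(\sqrt L)$, with slope at most $-1/2+o(1)$.
Its infimum there is, to this accuracy,
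\be\label{end}
G(y_{\max})=\sigma\sqrt\ell\,\big[u-\max_\pm B_\pm(1)\big].
\ee
On $[0,y_*]$ we have, with $Y=(B_++B_-)/2$ and up to $o(\sqrt L)$,
\be
G(y)=\Lambda-\Big(1-\frac{s\ln2}{\gamma}\Big)y-\frac{s\ln2}{\gamma}\,\sigma\sqrt\ell\,Y(t).
\ee
If $b=\infty$, the linear term decreases by much more than $\sqrt L$ over this interval.
The infimum is then $G(y_*)+o(\sqrt L)$, and Eq.~(\ref{end}) gives the overall infimum.
If $b<\infty$, then necessarily $s=1$ and $\gamma\to\ln2$, and $G/(\sigma\sqrt\ell)$ tends to
\be
Z(t)=b+(u-b)t-Y(t).
\ee
Thus $\inf G/(\sigma\sqrt\ell)$ tends to
\be
X=\min\Big\{u-\max_\pm B_\pm(1),\ \min_{0\le t\le1}Z(t)\Big\},
\ee
with the second entry omitted if $b=\infty$. Almost surely $X\ne0$.

Suppose $X>0$.
For $s=0$ we have $y_{\max}\le\Lambda-c\sqrt L$, so $A$ is the whole chain.
For $s=1$, letting $y$ increase to $y_{m+1}$ gives $\frac12\ln Q_m\ge\inf G-y_0$ for every $m$, so Proposition~\ref{P1} applies.
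In both cases $S_1/N_H\to1$.

Suppose $X<0$.
Since $G(y-d)\le G(y)+d$ for $d\ge0$, there are $\delta>0$ and $y\le y_{\max}-\delta\sqrt L$ with $G(y)<-\delta\sqrt L$.
By Eq.~(\ref{N}), $N(y)\le L-c\sqrt L$.
For $s=0$ the sites with $\eta>y$ lie outside $A$.
For $s=1$ take $m=N(y)-1$, which is nonnegative because $y>\delta\sqrt L>y_0$.
Then $\frac12\ln Q_m\le G(y)+1$, and Eq.~(\ref{Qup}) applies.
In both cases almost all nodes lie in clusters of size at most $2^{L-c\sqrt L}$, so $S_1/N_H\to0$.

It remains to compute $\Prob(X>0)$.
The processes $Y$ and $Y'=(B_+-B_-)/2$ are independent Brownian motions of variance $t/2$, and
\be
u-\max_\pm B_\pm(1)=u-Y(1)-|Y'(1)| .
\ee
The variable $z=u-Y(1)$ has density $\pi^{-1/2}e^{-(z-u)^2}$.
Given $z>0$, the bridge $Z$ from $b$ to $z$ stays positive with probability $1-e^{-4bz}$, by reflection.
Independently, $|Y'(1)|<z$ with probability $\mathrm{erf}\,z$.
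This proves Eq.~(\ref{F}).
For $b=\infty$ the event is simply that both $B_\pm(1)<u$.
\end{proof}

Combining Theorem~\ref{T2} with Lemma~\ref{L2} gives the scaling law in its usual form.

\begin{corollary}\label{C1}
Let $E=0$, $W>1$ and $\gamma_c\ge\ln2$, with $\theta$ as in Theorem~\ref{T2}.
There is a unique transition point $W_c$, given by $\gamma=\gamma_c$.
Put $W=W_c+xL^{-1/2}$, and let $c_0=\partial_W\gamma/(\sqrt2\,\sigma)>0$ at $W_c$.

(i) If $\kappa>0$ and $\Lambda=\kappa L+o(\sqrt L)$, then under either rule
\be\label{collapse}
\Ex S_1/N_H\to\Phi(-c_0x)^2 .
\ee

(ii) If $s=1$ and $\Lambda=\lambda_0\sqrt L$ with $\lambda_0>0$, then $\Ex S_1/N_H\to F(b-c_0x,b)$, where $b=\sqrt2\,\lambda_0/\sigma$.

In both cases the scaling variable is $(W-W_c)L^{1/\nu}$ with $\nu=2$.
\end{corollary}

This exponent saturates the Harris--CCFS bound~\cite{Harris,CCFS}.
It arises from the Gaussian fluctuations of $\ln|\psi|$, whereas in Ref.~\cite{RLC} it arises from rare frozen segments.

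Two natural choices lead to $\gamma_c=\ln2$, and hence to the same critical point $2.45<W_c<2.72$.
One is the sharp rule with $\theta=N_H^{-1/2}$.
The other is the smoothed rule with any subexponential threshold $\theta\le L^{-3}$.
The transition then sits exactly where the localization length $1/\gamma$ of the orbital reaches the avalanche value.

\subsection{Crossover at weak disorder}

For the sharp rule with $\kappa=0$, Eq.~(\ref{gc}) gives $\gamma_c=0$, in agreement with the choice $W_c=0$ in Ref.~\cite{AAS}.
We now find the scale of this crossover. Here we do not condition on the energy.

\begin{theorem}\label{T3}
Let $\Delta=0$, and use the sharp rule with $\theta=L^{-\lambda}$. Let $W\to0$ with $W\ge L^{-1/2}$.

(a) If $W^2L/\ln L\to\infty$, then $\ln S_1/\ln N_H\to0$ in probability, for every $\lambda\ge0$.

(b) If $W^2L/\ln L\to0$ and $\lambda>3$, the graph is connected with probability tending to one.
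\end{theorem}

\begin{proof}
The law of $E$ is the mean spectral measure at site $j$, and its moments tend to those of the arcsine law on $[-2,2]$.
Up to an arbitrarily small probability, we may thus assume that $E=2\cos k$ with $k$ in a compact subset of $(0,\pi)\setminus\{\pi/2\}$.
By Eq.~(\ref{palm}), probabilities exceed those for independent chains at fixed $E$ by a factor of at most $C/w\le C\sqrt L$.

We use the Pastur--Figotin expansion~\cite{PF}.
For the left solution put $R_xe^{i\omega_x}=e^{ik}\psi(x)-\psi(x-1)$ and $v_x=V_x/\sin k$.
Equation~(\ref{And}) becomes
\be
R_{x+1}e^{i\omega_{x+1}}=e^{ik}R_x\big(e^{i\omega_x}-v_x\sin\omega_x\big).
\ee
Hence $\omega_{x+1}=\omega_x+k+O(w)$, and
\begin{align}
\ln\frac{R_{x+1}}{R_x}={}&-\frac{v_x}{2}\sin2\omega_x+O(w^3)\nonumber\\
&+\frac{v_x^2}{8}\big(1-2\cos2\omega_x+\cos4\omega_x\big).
\end{align}
The phase recursion shows that all partial sums of $e^{2i\omega_x}$ and $e^{4i\omega_x}$ are $O(1+wL)$, because $e^{2ik}$ and $e^{4ik}$ stay away from $1$.
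Also, $v_x$ is independent of $\omega_x$.
The terms containing $v_x$ and $v_x^2-\Ex v_x^2$ therefore form a martingale with increments $O(w)$.
By Azuma's inequality it stays below $Cw\sqrt{L\ln L}$ in modulus, except with probability $O(L^{-2})$.
The same holds for the right solution.

The amplitude $\varrho(x)=[\psi(x-1)^2+\psi(x)^2]^{1/2}$ is comparable to $R_x$, and its values on neighboring sites are comparable.
With probability tending to one we thus have, for all $x$,
\be\label{weak}
\ln\frac{\varrho(x)}{\varrho(j)}=-\gamma_0|x-j|+O\big(w\sqrt{L\ln L}+w^3L+1\big),
\ee
where $\gamma_0=w^2/(24\sin^2k)$.

In case (a), the error term and $\Lambda$ are both $o(\gamma_0L)$.
The set~(\ref{A}) then has $o(L)$ sites, and Eq.~(\ref{exact}) gives the claim.

In case (b), the right side of Eq.~(\ref{weak}) is $o(\ln L)$.
By normalization, $\varrho(x)=L^{-1/2+o(1)}$ for all $x$.
Each ratio $z_i$ has density at most $1/2w$.
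Including the factor from Eq.~(\ref{palm}), the probability that some $|z_i|<L^{-2-\varepsilon}$ is at most $CL^{-1-\varepsilon}/w^2\le CL^{-\varepsilon}$.
Outside this event, $\min|\psi|\cdot\max|\psi|\ge L^{-3-\varepsilon-o(1)}$.
For $\varepsilon<\lambda-3$ the set $A$ is the whole chain.
\end{proof}

The crossover thus occurs at $W\sim(\ln L/L)^{1/2}$, so $\nu=2$ up to a logarithm.
For any $\nu>2$ and $x>0$, the sequence $W=xL^{-1/\nu}$ falls under case (a).
For the orbital LIOMs, a collapse with $\nu=2.5$ therefore cannot persist at large $L$ for any fixed or power-law threshold.

\section{Concluding remarks}\label{Sec.IV}

We have shown that a LIOM graph can percolate only if $1/\xi\le\ln2+2\kappa$, and that this boundary is attained.
This connects the observation of Ref.~\cite{AAS} to the avalanche theory of the MBL transition.
For the XX chain we obtained the critical point, the cluster dimension and the scaling function, and proved $\nu=2$.

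The solution also limits what the percolation transition can certify.
With $\theta=N_H^{-1/2}$, the band-center LIOMs of the non-interacting chain have $\nu=2$ and $2.45<W_c<2.72$.
These values are close to those fitted for the interacting chain, yet the LIOMs are exponentially localized on both sides of the transition.
Percolation therefore does not by itself imply delocalization, and its location depends on how the threshold scales with $L$.
For the interacting chain~(\ref{H}), Theorem~\ref{T1} gives a necessary condition in terms of $\xi$.
Whether its LIOMs saturate that condition remains open.

\end{document}
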